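# A short proof of the 4n/3 width bound for visibility representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Schnyder wood of an $n$-vertex plane triangulation defines three bipolar orientations. We show that their classical visibility drawings always have total width at most $4n-6$. The proof is an edge count and one application of the non-planarity of $K_{3,3}$. We deduce that every triangulation with $n\ge4$ has a visibility representation of width at most $\lfloor(4n-7)/3\rfloor$, and at most $\lfloor(4n-9)/3\rfloor$ if no inner vertex has degree three. Both are computable in linear time. This contains all three parts of the main theorem of Lin, Lu and Sun.

## 1. Introduction

A *visibility representation* of a graph draws its vertices as disjoint horizontal segments with integer endpoints. The segments of adjacent vertices must be joined by a vertical segment that meets no other vertex segment. The *width* is the difference between the largest and smallest $x$-coordinates. Throughout, $G$ is a simple plane triangulation with $n\ge4$ vertices.

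**Previous results.** Rosenstiehl and Tarjan [7] and Tamassia and Tollis [10] obtained width $2n-5$, and Kant [5] obtained $\lfloor(3n-6)/2\rfloor$. The main theorem of Lin, Lu and Sun [6] gives, in linear time, width at most

- **(a)** $\lfloor(4n-9)/3\rfloor$ if no inner vertex has degree three;
- **(b)** $\lfloor(4n-7)/3\rfloor$ if no inner vertex has degree five;
- **(c)** $\lfloor(22n-40)/15\rfloor$ in general.

Zhang and He improved (c) to $\lfloor(13n-24)/9\rfloor$ [12] and then to $4n/3+2\lceil\sqrt n\rceil$ [4]. They also constructed plane graphs that require width $\lfloor4n/3\rfloor-3$ [11].

The best general bound I know is $\lfloor4n/3\rfloor-2$, due to Fan, Lin, Lu and Yen [3]. Their approach builds the triangulation by vertex insertions. For each kind of insertion, it updates several drawings at once while controlling the sum of their widths. Their bound does not imply (a), nor (b) when $3\mid n$.

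We prove the following.

**Theorem.** *In $O(n)$ time one can compute a visibility representation of $G$ of width at most $\lfloor(4n-7)/3\rfloor$, and of width at most $\lfloor(4n-9)/3\rfloor$ if no inner vertex has degree three.*

This gives (a), and it gives (b) without its hypothesis. It gives (c) because $(4n-7)/3\le(22n-40)/15$ for $n\ge3$.

**What is new.** The idea of taking the best of three Schnyder orientations comes from [6]. The new result is Proposition 2: for *every* Schnyder wood, the best of the three already has width at most $\lfloor4n/3\rfloor-2$. Unlike [3], the proof has no induction and never modifies a drawing. Unlike [6], it needs no analysis of degree-five vertices or cyclic faces. Section 4 then obtains the additive constants in the Theorem.

The last step in Section 4 may change the outer face, which the definition of a visibility representation permits. The appendix, which the Theorem does not need, shows that (a)–(c) also follow when the outer face is prescribed.

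## 2. Two classical tools

### Drawing a bipolar orientation

An orientation of a plane graph is *bipolar* if it is acyclic and has a unique source $s$ and a unique sink $t$, both on the outer face. Split the outer face into a left part $s^*$ and a right part $t^*$. Direct the dual of each edge from the face on its left to the face on its right.

**Fact A** ([7, 10]; see also [2, Chapter 4]). *For a bipolar orientation of a 2-connected plane graph, this dual is acyclic. If its longest $s^*$–$t^*$ path has $L$ arcs, then a visibility representation of width at most $L-1$, respecting the embedding, can be computed in linear time.*

An *upset* of a bipolar orientation $D$ is a nonempty proper vertex set that no edge leaves. Every upset contains $t$ and omits $s$. Let $e(U)$ be the number of edges entering $U$, and put
$$w(D)=\max\{e(U): U\text{ an upset of }D\}-1.$$

A directed $s^*$–$t^*$ path, closed up through the outer face, is a simple closed curve separating $s$ from $t$. Every edge it crosses points to the side containing $t$. The vertices on that side therefore form an upset $U$, and $e(U)$ is the length of the path. So **Fact A draws $D$ with width at most $w(D)$.**

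### Schnyder woods

Let $V$ be the vertex set of $G$, let $a_1,a_2,a_3$ be the outer vertices, and let $I$ be the set of $n-3$ inner vertices. Indices are taken modulo 3.

**Fact B** (Schnyder [8, 9]). *In linear time one can assign to each $v\in I$ three neighbours $p_1(v),p_2(v),p_3(v)$, its parents, so that:*

1. *the edges $vp_i(v)$ are exactly the inner edges, each occurring once;*
2. *$p_i$ is the parent map of a tree on $I\cup\{a_i\}$ rooted at $a_i$;*
3. *for each $i$, directing $v\to p_i(v)$ and $p_j(v)\to v$, for all $v\in I$ and $j\ne i$, creates no directed cycle.*

We say that $v$ *owns* the three edges $vp_i(v)$.

Let $D_i$ be the orientation in item 3, completed by $a_{i+1}\to a_{i+2}\to a_i$ and $a_{i+1}\to a_i$. Then $a_{i+1}$ is a source, $a_i$ is a sink, and the only edge entering $a_{i+2}$ comes from $a_{i+1}$. Every inner vertex has both incoming and outgoing edges. Hence $D_i$ is bipolar.

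Write $w_i=w(D_i)$, and fix an upset $U_i$ of $D_i$ with $e(U_i)=w_i+1$.

**Lemma 1.** *An upset $U$ of $D_i$ that contains $a_{i+2}$ has $e(U)\le w_i$. In particular, $a_i$ is the only outer vertex in $U_i$.*

*Proof.* The only edge entering $a_{i+2}$ comes from $a_{i+1}\notin U$. So removing $a_{i+2}$ from $U$ leaves an upset, and increases $e$ by $\deg(a_{i+2})-2\ge1$. ∎

## 3. The main argument

**Proposition 2.** $w_1+w_2+w_3\le4n-6$.

*Proof.* Let
$$C_i=\{v\in I\cap U_i:\ p_j(v)\notin U_i\text{ for both }j\ne i\}.$$

Count the edges entering $U_i$ in $D_i$. Two are outer edges, and we count the rest by their owners. An inner vertex $v\notin U_i$ owns at most one, namely $vp_i(v)$. An inner vertex $v\in U_i$ owns at most two, and owns two only if $v\in C_i$. Thus $w_i+1\le2+(n-3)+|C_i|$, that is,
$$w_i\le n-2+|C_i|.\tag{1}$$

**Claim.** *Any two of $C_1,C_2,C_3$ share at most one vertex.*

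By symmetry, consider $C_1$ and $C_2$. The sets
$$A_1=U_1\setminus U_2,\qquad A_2=U_2\setminus U_1,\qquad A_3=V\setminus(U_1\cup U_2)$$
are disjoint, and $a_i\in A_i$ by Lemma 1.

A step from $v$ to $p_i(v)$ goes forward in $D_i$ and backward in $D_j$ for $j\ne i$. So it never leaves $U_i$ and never enters $U_j$. Iterating $p_i$ from any inner vertex of $A_i$ therefore leads to $a_i$ within $A_i$. Hence each $A_i$ induces a connected subgraph.

Let $v\in C_1\cap C_2$. Since $v\in U_1\cap U_2$, it lies in no $A_i$, and we have $p_1(v)\in U_1$ and $p_2(v)\in U_2$. By the definitions of $C_1$ and $C_2$, we also have $p_2(v),p_3(v)\notin U_1$ and $p_1(v),p_3(v)\notin U_2$. So $p_i(v)\in A_i$ for $i=1,2,3$.

Suppose there are two such vertices $v,v'$. Add a vertex $o$ in the outer face, adjacent to $a_1,a_2,a_3$. The graph is still planar, yet each of $v,v',o$ has a neighbour in each $A_i$. Contracting the three sets $A_i$ gives a $K_{3,3}$ minor. This contradiction proves the claim.

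By inclusion–exclusion,
$$|C_1|+|C_2|+|C_3|\le|I|+\sum_{i<j}|C_i\cap C_j|\le n.$$
Summing (1) gives $w_1+w_2+w_3\le3(n-2)+n=4n-6$. ∎

The narrowest of the three drawings thus has width at most $\lfloor4n/3\rfloor-2$, which is the bound of [3].

## 4. The additive constants

The next proof is a short form of the comparison of indegrees and outdegrees in [6].

**Proposition 3.** *If no inner vertex has degree three, then $w_1+w_2+w_3\le4n-9$.*

*Proof.* Let $d_i(v)$ be the number of vertices $u$ with $p_i(u)=v$, and let $d=d_1+d_2+d_3$. Then $\sum_{v\in V}d(v)=3(n-3)$. Inner vertices have degree $d(v)+3$, and outer vertices have degree $d(v)+2$.

No edge leaves $U_i$, so $w_i+1$ is the sum over $U_i$ of indegree minus outdegree in $D_i$. The sink contributes $d(a_i)+2$. An inner vertex has indegree $2+d_i(v)$ and outdegree $1+d(v)-d_i(v)$, so its total contribution to the three sums is
$$\varphi(v)=\sum_{i:\,v\in U_i}\bigl(1-d(v)+2d_i(v)\bigr).$$
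Adding the three sums gives
$$w_1+w_2+w_3=3n-6+\sum_{v\in I}\bigl(\varphi(v)-d(v)\bigr).\tag{2}$$

By hypothesis, $1-d(v)\le0$ for every $v\in I$. So either the sum defining $\varphi(v)$ is empty, or $\varphi(v)\le(1-d(v))+2d(v)$. In both cases $\varphi(v)-d(v)\le1$. Hence (2) is at most $3n-6+(n-3)$. ∎

**Proof of the Theorem.** If no inner vertex has degree three, use Proposition 3. If $n=4$, Proposition 2 gives width at most $3=\lfloor(4n-7)/3\rfloor$.

Otherwise $n\ge5$ and $G$ has a vertex $x$ of degree three. Regard $G'=G-x$ as a plane triangulation whose outer vertices $a_1,a_2,a_3$ are the neighbours of $x$, and define $D_i$ and $w_i$ for $G'$. Extend $D_i$ to an orientation $D_i^+$ of $G$ by directing all three edges away from $x$. It is bipolar, with source $x$ and sink $a_i$, when a face containing the edge $xa_i$ is taken as the outer face.

An upset $U$ of $D_i^+$ omits $x$, and receives one edge from $x$ for each $a_j$ it contains.

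- If it contains only $a_i$, at most $(w_i+1)+1$ edges enter it.
- If it contains $a_i$ and $a_{i+2}$ but not $a_{i+1}$, at most $w_i+2$ edges enter it, by Lemma 1.
- If it contains $a_{i+1}$, it is all of $V(G')$, and $3\le w_i+2$ edges enter it.

Thus $w(D_i^+)\le w_i+1$. Proposition 2, applied to $G'$, gives
$$\min_i w(D_i^+)\le\left\lfloor\frac{4(n-1)-6}{3}\right\rfloor+1=\left\lfloor\frac{4n-7}{3}\right\rfloor.$$

In every case the algorithm computes one Schnyder wood, draws three orientations by Fact A, and keeps the narrowest drawing. This takes $O(n)$ time. The sets $U_i$ are used only in the analysis. ∎

## Appendix. Keeping a prescribed outer face

Propositions 2 and 3 keep the outer face. Proposition 3 gives (a). Proposition 2 gives (c), because $(4n-6)/3\le(22n-40)/15$ for $n\ge5$ and both floors equal 3 for $n=4$.

For (b) we combine (2) with a count of leaves, following [1, 6]. We use Schnyder's local rule [8, 9]: for $\{i,j,k\}=\{1,2,3\}$, the edges from an inner vertex $v$ to its children in tree $i$ lie in the sector between $vp_j(v)$ and $vp_k(v)$ that does not contain $vp_i(v)$.

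Let $z(v)$ be the number of indices $i$ with $d_i(v)=0$. By the local rule, each such index gives an inner face two of whose edges are owned by $v$. A triangle arises in this way at most once, so $\sum_{v\in I}z(v)\le2n-5$.

Suppose no inner vertex has degree five, so that $d(v)\ne2$ on $I$. Fix $v\in I$ and let $r$ be the number of sets $U_i$ containing it. Dropping $v$ from the notation, we show that $\varphi-d\le2z-3$.

- If $d=0$, then $z=3$ and $\varphi=r\le3$.
- If $d=1$, then $z=2$, and $\varphi-d\le1$ as in Proposition 3.
- If $d\ge3$ and $r=0$, then $\varphi-d\le-3$.
- If $d\ge3$ and $r\ge1$, use $\sum_{i:\,v\notin U_i}d_i\ge3-r-z$ to get
$$\varphi-d\le r(1-d)+d-2(3-r-z)=2z-3-(r-1)(d-3)\le2z-3.$$

Now (2) gives $w_1+w_2+w_3\le3n-6+2(2n-5)-3(n-3)=4n-7$, which proves (b) with the given outer face. ∎
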